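\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The Range of Linearity of the $\mathfrak{sl}(N)$ Rasmussen Invariants under Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that the $\mathfrak{sl}(N)$ Rasmussen invariant $s_N$ grows linearly once enough full twists are added to two parallel strands of a knot. We bound the number of twists needed in terms of the canonical genus of the knot, independently of where the strands lie. We also show that linearity must fail somewhere as soon as $N$ is at least the number of Seifert circles. Both bounds are sharp. For positive braids we locate the failure exactly. As an application, we compute $s_N$ of every $(2,2k+1)$ cable of every torus knot, for all $N$.
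\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot, and fix a disk that meets $K$ transversally in two points of the same sign. Denote by $K_k$ the result of $k$ positive full twists along this disk. Thus $K$ has a diagram $D_0$ with a distinguished pair of parallel arcs, which we call the \emph{site}, and inserting the open $2$-braid $\sigma^{2k}$ at the site gives a diagram $D_k$ of $K_k$.

Let $N\geq2$ and let $s_N$ be the $\mathfrak{sl}(N)$ Rasmussen invariant \cite{Wu09,Lobb}, which equals $2(N-1)g$ on a positive knot of genus $g$. We measure its failure to be linear in $k$ by the \emph{defects} $\delta_N(k)$, defined by
\[
s_N(K_k)=s_N(K_{k-1})+2(N-1)-2\delta_N(k).
\]
Wu simplified the Khovanov-Rozansky complex of $\sigma^{2k}$ and deduced \cite[Theorem 1.3]{Wu} that $\delta_N(k)=0$ if $2k\leq -c_+-2$ or $2k\geq c_-+2$, where $D_0$ has $c_+$ positive and $c_-$ negative crossings. Since $D_0$ must display the site, these bounds can be arbitrarily large for a fixed knot. They also say nothing about the remaining values of $k$.

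For $N=2$ more is now known. Ren \cite{Ren} proved eventual linearity for twists on any number of strands, and Lewark and Zibrowius \cite{LZ} studied the position of the defect for satellites of wrapping number two. For general $N$, Lewark \cite{Lew} determined or closely estimated $s_N$ on a family of pretzel knots.

\subsection{Arbitrary knots} Our first result confines the defects to an interval that depends only on $K$.

\begin{theorem}\label{thm-range}
Let $D$ be any diagram of $K$, not necessarily related to the twisting disk. Suppose that $D$ has $c_+$ positive and $c_-$ negative crossings and that Seifert's algorithm on $D$ gives a surface of genus $g$. Then, for all $N\geq2$ and $r\geq1$,
\begin{align*}
\delta_N(-r)&=0\quad\text{if } r>g \text{ or } 2r\geq c_+,\\
\delta_N(r+1)&=0\quad\text{if } r>g \text{ or } 2r\geq c_-.
\end{align*}
In particular, $\delta_N(k)=0$ unless $-g_c(K)\leq k\leq g_c(K)+1$, where $g_c$ is the canonical genus.
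\end{theorem}

Taking $D=D_0$ recovers \cite[Theorem 1.3]{Wu}, apart from the case $k=1$, $c_-=0$, in which both knots are positive. The second result shows that defects cannot be avoided.

\begin{theorem}\label{thm-total}
The defects are non-negative integers. If $D_0$ has $n$ Seifert circles, then
\[
N-n+1\leq\sum_{k\in\mathbb Z}\delta_N(k)\leq N-1 .
\]
\end{theorem}

The new part is the lower bound. Non-negativity and the upper bound are of a known kind; compare \cite{VC,LZ}.

\subsection{Positive braids} Call a positive word in the generators $\sigma_1,\dots,\sigma_{n-1}$ \emph{linked} if, read cyclically, it contains $\sigma_j\sigma_{j+1}\sigma_j\sigma_{j+1}$ as a subsequence for each $j\leq n-2$. The closure of a word that is not linked is visibly a connected sum, so every prime positive braid knot is the closure of a linked word. Write $\Delta_n^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist.

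\begin{theorem}\label{thm-positive}
Let $\beta$ be a linked positive $n$-braid word whose closure is a knot of genus $g$. Let $\sigma$ be any of the generators and $K_k$ the closure of $\beta\sigma^{2k}$. Then, for all $N\geq2$,
\[
\delta_N(k)=0\ \text{ for every } k\neq-g,\qquad\text{and}\qquad \delta_N(-g)\geq N-n+1 .
\]
If $\beta=\Delta_n^2\beta'$ with $\beta'$ positive, then $\delta_N(-g)=\max\{0,N-n+1\}$.
\end{theorem}

For these knots $g=g_c$. So they and their mirror images attain both ends of the interval in Theorem \ref{thm-range}. The lower bound of Theorem \ref{thm-total} is attained whenever it is non-negative. Twisting the first summand of $K\#-\overline K$ shows that the slice genus cannot replace $g_c$.

\subsection{Cables} Now let $K_k=J_{2,2k+1}$ be the $(2,2k+1)$ cable of a knot $J$ that has a diagram with $c_+$ positive and $c_-$ negative crossings. By \cite[Theorem 1.4]{Wu}, $\delta_N(k)=0$ unless $-c_+\leq k\leq c_-$, and $\delta_2(k)=0$ unless $k=0$. For positive braid knots we obtain a single exceptional value of $k$ for all $N$, namely $-2g$.

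\begin{theorem}\label{thm-cable}
Suppose that $J$ is the closure of a $b$-braid $\beta$. Then $\sum_k\delta_N(k)\geq N-2b+1$. If $\beta$ is positive and $J$ has genus $g$, then
\[
s_N(J_{2,2k+1})=2(N-1)(2g+k)+
\begin{cases}0&\text{if }k\geq-2g,\\ 2\delta_N(-2g)&\text{if }k<-2g.\end{cases}
\]
If moreover $\beta=\Delta_b^2\beta'$ with $\beta'$ positive, then $\delta_N(-2g)=\max\{0,N-2b+1\}$.
\end{theorem}

\begin{proof}
Let $\tilde\beta$ be the $2b$-braid obtained by replacing each $\sigma_j$ with $\sigma_{2j}\sigma_{2j-1}\sigma_{2j+1}\sigma_{2j}$, and let $w$ be the writhe of $\beta$. The closure of $\hat\beta=\sigma_1^2\sigma_3^2\cdots\sigma_{2b-1}^2\tilde\beta\sigma_1$ is $J_{2,2(w+b)+1}$, and the other cables arise by appending even powers of $\sigma_1$. So Theorem \ref{thm-total} gives the first claim.

If $\beta$ is positive, then $\hat\beta$ is positive and linked, and its closure has genus $2w+1=2g+w+b$. If $\beta=\Delta_b^2\beta'$, then $\hat\beta=\Delta_{2b}^2\tilde\beta'\sigma_1$ as braids. Now apply Theorem \ref{thm-positive}.
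\end{proof}

\begin{corollary}\label{cor-torus}
Let $J$ be the $(p,q)$ torus knot, where $1<p<q$, and let $2g=(p-1)(q-1)$. For all $N\geq2$ and $k\in\mathbb Z$,
\[
s_N(J_{2,2k+1})=2(N-1)(2g+k)+
\begin{cases}0&\text{if }k\geq-2g,\\ 2\max\{0,N-2p+1\}&\text{if }k<-2g.\end{cases}
\]
\end{corollary}

Negative torus knots are covered by taking mirror images. As an example, the $(2,-5)$ cable of the positive trefoil has $s_2=-2$, and $s_N=-4$ for all $N\geq3$. Wu asked \cite[Question 1.6]{Wu} whether such cables can show that the $s_N$ are not rescalings of $s_2$. So they can, although that fact itself was first proved by Lewark \cite{Lew} with other knots.

For $N\geq4$, the corollary confirms Wu's expectation that his result on $\delta_2$ does not extend. Taking $p=2$ gives a non-zero defect at $k=1-c_+$, so his range $-c_+\leq k\leq c_-$ is optimal up to one value at each end. We have not settled the following two cases.

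\begin{question}
For the cables of an arbitrary knot, is $\delta_3(k)=0$ for all $k\neq0$? Is $\delta_N(-c_+)=0$ whenever $c_+>0$?
\end{question}

\subsection{Organization of this paper} In Section \ref{sec-infinite} we read the defects from a filtration on the homology of the infinitely twisted knot. We construct an operator $e$ that controls this filtration, and prove Theorem \ref{thm-range}. In Section \ref{sec-braids} we prove Theorems \ref{thm-total} and \ref{thm-positive}.

Several ingredients come from earlier work. Infinite twists and their periodicity maps appear in \cite{Roz,Hog}. The operator $\omega$ below is the tautological class of Gorsky, Hogancamp and Mellit \cite{GHM}, written for an arbitrary knot diagram. It was carried to $\mathfrak{sl}(N)$ homology by Chandler and Gorsky \cite{CG}, and to Khovanov homology by Sano \cite{Sano}. We were guided by the picture in \cite{GNR}, in which a full twist on two strands is the line bundle $\mathcal O(1)$ on $\mathbb P^1$. We assume familiarity with \cite{KR,Kra}.

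\section{The Infinite $2$-Braid}\label{sec-infinite}

\subsection{Conventions} We use the equivariant complex $C$ with potential $W(x)=x^{N+1}-ax$, graded as in \cite{Wu}, and write $H$ for its homology. Every edge of a diagram carries a variable.

At a crossing, and at the site, we label the outgoing edges $x_1,x_2$ and the incoming edges $x_3,x_4$. The oriented smoothing $\Gamma_0$ joins $x_3$ to $x_1$, and $\Gamma_1$ is the wide edge. Put
\[
\ell=x_1-x_3,\qquad m=x_1-x_4 .
\]
A positive crossing is $\chi^1:\Gamma_1\to\Gamma_0$ and a negative crossing is $\chi^0:\Gamma_0\to\Gamma_1$, with $\Gamma_0$ in homological degree $0$. Up to homotopy of matrix factorizations, $\chi^0\chi^1=m$ and $\chi^1\chi^0=m$, the element $\ell$ vanishes on $\Gamma_0$, and symmetric polynomials in $x_1,x_2$ and in $x_3,x_4$ agree. A subscript $c$ indicates the crossing in question.

For a closed diagram we replace the factorization of each resolution $G$ by its homology $H(G)$, so these become equalities. We need three facts, all found in \cite[Section 3]{Wu}.
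\begin{enumerate}
\item[(a)] $H(G)$ is a finitely generated graded-free $\C[a]$-module, on which $W'(x)=0$ for each edge variable $x$. In particular, non-zero homogeneous elements stay non-zero in $H(G)/(a-1)$.
\item[(b)] (Gornik \cite{Gor}.) $H(G)/(a-1)$ has a basis of common eigenvectors of the edge variables. The eigenvalues are roots of $(N+1)x^N=1$, and those of $x_1$ and $x_2$ differ at each wide edge.
\item[(c)] (Gornik, Lobb; see \cite[Corollary 3.3]{Wu}.) For a knot $K$, the module $H^i(K)$ is torsion if $i\neq0$. Modulo torsion, $H^0(K)$ is free of rank $N$ over $\C[a]$, with lowest $q$-degree $s_N(K)+1-N$. Since $a=(N+1)x^N$, it is free of rank one over $\C[x]$.
\end{enumerate}
Let $h_r$ be the complete symmetric polynomial of degree $r$. In $j$ variables, $h_{N-j+1}$ is the divided difference of $x^N$. Hence
\begin{equation}\label{eq-roots}
h_{N-j+1}\text{ vanishes on any $j\geq2$ distinct roots of }(N+1)x^N=1.
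\end{equation}
All brackets below are graded commutators.

\subsection{Dot-sliding homotopies} For a crossing $c$, let $\xi_c$ be the $\chi$-map that goes against the differential at $c$. With the usual Koszul signs, the $\xi_c$ have homological degree $-1$, square to zero, anticommute with each other, and satisfy
\[
[d,\xi_c]=m_c,\qquad \ell_c\,\xi_c=0 .
\]
There are two \emph{passages} through $c$. Put $\eta_p=\xi_c$ for the passage $p$ from $x_4$ to $x_1$, and $\eta_p=-\xi_c$ for the passage from $x_3$ to $x_2$. Then $[d,\eta_p]=x_p^+-x_p^-$, where $x^-$ and $x^+$ denote the initial and final variables.

Let $T$ be a tangle diagram without closed components. Order the passages along each arc $\alpha$ of $T$ by the orientation, and put
\[
\eta_\alpha=\sum_{p\in\alpha}\eta_p,\qquad
\omega_T=\frac12\sum_\alpha\ \sum_{p<p'\text{ in }\alpha}\eta_p\eta_{p'} .
\]

\begin{lemma}\label{lem-relations}
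We have
\begin{equation}\label{eq-relations}
\sum_\alpha\eta_\alpha=0,\qquad [d,\eta_\alpha]=x_\alpha^+-x_\alpha^-,\qquad
[d,\omega_T]=-\frac12\sum_\alpha(x_\alpha^++x_\alpha^-)\eta_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities are clear. By telescoping,
\begin{equation}\label{eq-telescope}
\Big[d,\sum_{p<p'\text{ in }\alpha}\eta_p\eta_{p'}\Big]=\sum_{p\in\alpha}(x_p^++x_p^-)\eta_p-(x_\alpha^++x_\alpha^-)\eta_\alpha .
\end{equation}
Sum over $\alpha$. The two passages through $c$ contribute $(x_1+x_4-x_2-x_3)\xi_c=2\ell_c\xi_c=0$ to the first term.
\end{proof}

Cutting a knot diagram $D$ at a point gives a tangle with a single arc $\alpha$, and $\eta_\alpha=0$. So its operator $\omega=\omega_D$ is a chain map of $C(D)$ of homological degree $-2$. It is independent of the cut point because $\sum_p\eta_p=0$.

We can also regard $\omega$ as an element of $\Lambda^2V$, where $V$ is the vector space with basis $\{\xi_c\}$. Let $E$ be the space of complex functions $t$ on the edges of $D$ with $t_1+t_2=t_3+t_4$ at each crossing. For $t\in E$, define $m(t)\in V^*$ and $\ell(t)\in V$ by
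\[
m(t)(\xi_c)=m_c(t),\qquad \ell(t)=\sum_c\ell_c(t)\,\xi_c .
\]

\begin{lemma}\label{lem-rank}
Let $g$ be the genus of the surface given by Seifert's algorithm on $D$. Then $Z=\ell(E)$ has a basis $z_1,z_1',\dots,z_g,z_g'$ with $\omega=\sum_j z_jz_j'$. In particular, $\omega^{g+1}=0$. The formula $\langle\ell(t),z\rangle=m(t)(z)$ defines an alternating form on $Z$, and $\langle z_j',z_j\rangle=1$.
\end{lemma}

\begin{proof}
Any $f\in V^*$ prescribes increments $f(\eta_p)$ along the knot, and these sum to zero. So $m:E\to V^*$ is onto, and its kernel consists of the constants. The computation \eqref{eq-telescope}, with contraction by $m(t)$ in place of $[d,\,\cdot\,]$, gives $\iota_{m(t)}\omega=\ell(t)$. Thus $Z$ is the space of all contractions of $\omega$. Hence $\omega$ is a non-degenerate element of $\Lambda^2Z$, and $\langle\ ,\ \rangle$ is its inverse form.

The kernel of $\ell$ consists of the functions that are constant on each Seifert circle. If there are $n$ circles, then $\dim Z=\dim V+1-n=2g$. Finally, contracting $\omega$ by the functional dual to $z_j$ gives $z_j'$, so $\langle z_j',z_j\rangle=1$.
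\end{proof}

The next lemma is the analogue, for general diagrams, of the invariance statements in \cite{GHM}.

\begin{lemma}\label{lem-invariance}
If $D$ and $D'$ are diagrams of the same knot, there is an isomorphism $H(D)\cong H(D')$ that intertwines $\omega_D$ and $\omega_{D'}$.
\end{lemma}

\begin{proof}
It suffices to treat a Reidemeister move I or II, or a braid-like move III, which replaces a tangle $T$ by $T'$. By \cite{KR,Kra} there is a homotopy equivalence $\phi:C(T)\to C(T')$ of complexes over the homotopy category of matrix factorizations, linear in the boundary variables.

The complex $\mathrm{Hom}(C(T),C(T'))$ has no homology in negative degrees. Indeed, it is homotopy equivalent to the endomorphism complex of a crossingless tangle. For move III this uses the invertibility of the complex of a braid.

Let $\eta_\alpha$ and $\omega_T$ act diagonally on the cone of $\phi$, using the operators of $T$ and of $T'$. We add off-diagonal terms so that \eqref{eq-relations} holds on the cone. The error in the second identity is a cycle of degree $-1$ in $\mathrm{Hom}(C(T),C(T'))$. It is therefore a boundary and can be removed. Do this for all arcs but one, and define the last $\eta_\alpha$ by the first identity. The error in the third identity then has degree $-2$. It is a cycle because $\sum_\alpha((x_\alpha^+)^2-(x_\alpha^-)^2)$ acts as zero, so it can be removed too.

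Now glue in the complementary tangle $U$. Order the arcs of $T$ and $U$ along the knot, and form
\[
\omega_T+\omega_U+\frac12\sum_{\alpha<\alpha'}\eta_\alpha\eta_{\alpha'} .
\]
By \eqref{eq-relations} and telescoping, which needs no commutation relations among the $\eta_\alpha$, this is a chain map of the cone of $\phi\otimes\mathrm{id}$. It is triangular, with diagonal entries $\omega_D$ and $\omega_{D'}$. Its off-diagonal entry is a homotopy showing that $\phi\otimes\mathrm{id}$ intertwines them.
\end{proof}

\subsection{A filtration}\label{subsec-filtration} From now on, $\ell$, $m$, $\chi^0$ and $\chi^1$ without a subscript refer to the site. Let $\Gamma$ be $D_0$ with a wide edge at the site. Define $C_\infty$ and $P$ to be the total complexes of the upper and lower rows of
\[
\begin{CD}
\cdots @>m>> C(\Gamma) @>\ell>> C(\Gamma) @>\chi^1>> C(D_0) @>>> 0\\
@. @| @| @VV\chi^0V @VVV\\
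\cdots @>m>> C(\Gamma) @>\ell>> C(\Gamma) @>m>> C(\Gamma) @>\ell>> C(\Gamma) @>m>>\cdots
\end{CD}
\]
and let $\pi:C_\infty\to P$ be the vertical map. Number the columns so that $C(D_0)$ is in column $0$ and the horizontal differential $d'$ lowers the number by one. Column $i$ is shifted by $-i$ in homological degree, and a copy of $C(\Gamma)$ in it is shifted by $2i-1$ in $q$-degree. On column $i$, the operators $d$ and $\xi_c$ carry the sign $(-1)^i$. The total differential is $\partial=d+d'$.

We define three operators on both complexes.
\begin{itemize}
\item $y$ maps column $i$ to column $i+2$. It is $\chi^0$ on $C(D_0)$ and the identity elsewhere. It is a chain map.
\item $\zeta$ is the identity from column $i$ to column $i+1$ if $i$ is odd, and is zero on even columns.
\item $\mu$ is multiplication by $\lceil i/2\rceil$ on column $i$.
\end{itemize}
Let $T$ be the complement of the site. Since $D_0$ is a knot diagram, $T$ consists of an arc from $x_1$ to $x_4$ and an arc $\alpha$ from $x_2$ to $x_3$. Put $\eta=\eta_\alpha$. All these operators commute with $\pi$, and
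\begin{equation}\label{eq-four}
[\partial,\eta]=m,\qquad[\partial,\omega_T]=\ell\eta,\qquad[\partial,\zeta]=\ell,\qquad[\partial,y\mu]=m\zeta .
\end{equation}
The first two identities come from Lemma \ref{lem-relations}, and the third is immediate. For the last one, $[d',\mu]$ equals $d'$ on odd columns and zero on even columns, while $yd'=m\zeta$ on odd columns.

The $\xi_c$ and $\zeta$ make all edge variables homotopic. We write $x$ for their common action on homology.

Let $P_k\subset P$ be the subcomplex formed by the columns $i\leq2k$. Put
\[
M=H(C_\infty),\qquad M_k=\ker\big(M\to H(P/P_k)\big),\qquad M_{-\infty}=\bigcap_kM_k .
\]
This is an increasing and exhaustive filtration of $M$. Superscripts denote homological degree.

\begin{lemma}\label{lem-filtration}
\begin{enumerate}
\item For $v\in M$, we have $v\in M_{k-1}$ if and only if $yv\in M_k$.
\item $M_{-\infty}$ consists of the elements killed by a power of $y$, and it contains $x^{N-1}M$.
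\item $M^0/\mathrm{torsion}\cong\C[x]$. The image of $M_k^0$ in it is a non-zero ideal $(x^{\rho_k})$, and
\[
\delta_N(k)=\rho_{k-1}-\rho_k\geq0,\qquad\sum_k\delta_N(k)=\rho_{-\infty}\leq N-1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $y$ induces an isomorphism $P/P_{k-1}\to P/P_k$.

In any bounded range of homological degrees, $P_k=0$ for $k\ll0$. So $M_{-\infty}=\ker\pi_*$. The map $\pi$ is an isomorphism in sufficiently negative degrees, and $y$ is invertible on $P$. This gives the first claim of (2). By (a), (b) and \eqref{eq-roots}, $h_{N-1}(x_1,x_2)=0$ on $C(\Gamma)$. Also $x_1-x_2=\ell+m=[\partial,\zeta+\eta]$, and $\zeta+\eta$ preserves $P_k$. Hence $x^{N-1}$ kills $H(P/P_k)$, which completes (2).

Consider the mapping cone of $C_\infty\to P/P_k$ and cancel the identity maps in it. For $k\geq0$, what remains is the part of $C_\infty$ in columns $0,\dots,2k$. For $k<0$ it is
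\[
C(D_0)\xrightarrow{\chi^0}C(\Gamma)\xrightarrow{\ell}C(\Gamma)\xrightarrow{m}\cdots\xrightarrow{\ell}C(\Gamma),
\]
with $-2k$ copies of $C(\Gamma)$. In both cases, \cite[Theorem 1.1]{Wu} says that this complex is homotopy equivalent to $C(D_k)\{q^{-2k(N-1)}\}$. So $M_k$ is the image of a grading-preserving map $H(D_k)\{q^{-2k(N-1)}\}\to M$ whose kernel and cokernel are torsion. By (c), $M^0$ has rank one, and $s_N(K_k)-2k(N-1)-2\rho_k$ is independent of $k$. Since $\rho_k=0$ for $k\gg0$, part (3) follows.
\end{proof}

\subsection{The operator $e$} The following lemma is the main tool of this paper.

\begin{lemma}\label{lem-e}
The operator $e=\omega_T-\zeta\eta-y\mu$ is a chain map of $C_\infty$, linear in the edge variables. It restricts to $\omega$ on the subcomplex $C(D_0)$, and $ey=y(e-y)$. For every $k\in\mathbb Z$,
\begin{equation}\label{eq-key}
(e+ky)M_k\subset M_k .
\end{equation}
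\end{lemma}

\begin{proof}
By \eqref{eq-four}, $[\partial,e]=\ell\eta-(\ell\eta-m\zeta)-m\zeta=0$, on $P$ as well as on $C_\infty$. On $C(D_0)$ we have $\zeta=\mu=0$ and $\omega=\omega_T-\frac12\eta^2=\omega_T$. The map $y$ commutes with $\omega_T$, $\zeta$ and $\eta$, and $\mu y=y(\mu+1)$. This gives $ey=y(e-y)$.

Finally, $e+ky=\omega_T-\zeta\eta+y(k-\mu)$ preserves $P_k$, because $\mu=k$ on columns $2k-1$ and $2k$. Since it commutes with $\pi$, it preserves $M_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}]
If $v\in M_k\setminus M_{k-1}$, then $yv\in M_{k+1}\setminus M_k$ by Lemma \ref{lem-filtration}, and $ev\equiv-kyv$ modulo $M_k$ by \eqref{eq-key}. So $ev\in M_{k+1}\setminus M_k$, provided that $k\neq0$.

Suppose that $\delta_N(-r)\neq0$ with $r\geq1$. Then there is $v\in M^0_{-r}\setminus M_{-r-1}$. Applying the previous step for $k=-r,\dots,-1$ gives $e^rv\neq0$. As $v\in M_0$, it is the image of some $\tilde v\in H^0(D_0)$, and $\omega^r\tilde v$ is a non-zero element of $H^{-2r}(K)$.

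By Lemma \ref{lem-invariance}, $\omega_D^r\neq0$, so $r\leq g$ by Lemma \ref{lem-rank}. Moreover, $H^{-2r}(K)$ is torsion by (c), while $C(D)$ is a complex of free $\C[a]$-modules that vanishes below degree $-c_+$. Hence $2r<c_+$. This proves the first assertion. The second follows, since the mirror family $\overline{K_{-k}}$ has defects $\delta_N(1-k)$.
\end{proof}

\section{The Defects of Closed Braids}\label{sec-braids}

In this section, $D_k$ is the closure of $\beta\sigma^{2k}$, where $\beta$ is an $n$-braid word and $\sigma$ is a generator. This loses no generality in Theorem \ref{thm-total}. Indeed, if we treat the site as a crossing, Vogel's algorithm \cite{Vog} turns $D_0$ into a closed braid without touching the site or changing the number of Seifert circles.

\subsection{Soergel bimodules} We recall the description of $C$ by bimodules \cite{Ras,Web,Bec}. Let $R=\C[X_1,\dots,X_n]$ and $B_j=R\otimes_{R^{(j\ j+1)}}R$. A resolution $G$ of a closed braid corresponds to a tensor product $B$ of bimodules $B_j$, one for each wide edge. Write $X_j$ and $X_j'$ for the left and right actions on $B$. The factorization of $G$ is quasi-isomorphic to $B[a]\otimes\Lambda[\theta_1,\dots,\theta_n]$ with differential $d_++d_-$, where
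\[
d_+=\sum_j(X_j-X_j')\theta_j,\qquad d_-=\sum_jW_j\frac{\partial}{\partial\theta_j},\qquad W_j=\frac{W(X_j)-W(X_j')}{X_j-X_j'} .
\]
Here $\chi^1$ becomes the multiplication $B_j\to R$, and $\chi^0$ becomes $1\mapsto m$.

The homology of $B\otimes\Lambda$ with respect to $d_+$ is the Hochschild cohomology $\HH^*(B)$. By Rasmussen \cite[Proposition 4.8]{Ras}, it is a free $R$-module of finite rank. In particular, it commutes with base change over $R$.

\begin{lemma}[compare {\cite[Section 5]{Ras}}]\label{lem-resolution}
The complex $(\HH^*(B)[a],d_-)$ is a free resolution of $H(G)$ over $R[a]$, with augmentation induced by the inclusion $\HH^0(B)\subset B$.
\end{lemma}

\begin{proof}
Multiplication by $\theta_j$ anticommutes with $d_+$, and $[d_-,\theta_j]=W_j$ acts on $\HH^*(B)[a]$ as $W'(X_j)$. So the homology of this free complex of length $n$ is killed by the regular sequence $W'(X_1),\dots,W'(X_n)$. By the acyclicity lemma \cite{PS}, it is concentrated in exterior degree $0$. The spectral sequence of $d_++d_-$ therefore collapses.
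\end{proof}

Let $\cH$ be the complex built in the same way as $C_\infty$, with $\HH^*(B)$ in place of each $H(G)$. The operators $\xi_c$, $\zeta$ and $y$ act on it. For $k\geq0$, let $\cH_k$ be the part in columns $0,\dots,2k$. Denote Rouquier complexes by $F_\beta$. Wu's complex for $\sigma^{2k}$, read in bimodules, is the minimal form of $F_{\sigma^{2k}}$ \cite{Kh}. So $H(\cH_k)$ is the triply graded homology $\mathrm{HHH}(\beta\sigma^{2k})$, up to a shift.

All the maps used to define $\cH$ involve only differences of edge variables. Hence $\cH=\bar\cH\otimes\C[X_1]$, where $\bar\cH$ is a complex of free modules over $\bar R=\C[X_2-X_1,\dots,X_n-X_1]$. Each $X_j-X_1$ is $\bar R$-linearly null-homotopic on $\bar\cH$.

For a positive \emph{pure} braid word, put
\[
\lambda=\prod_c\ell_c ,
\]
regarded as an element of the lowest term of its Rouquier complex. It is killed by every $\chi^1_c$, $\xi_c$ and $m_c$. Since the $m_c$ kill it and the braid is pure, $X_j\lambda=X_j'\lambda$. So $1\mapsto\lambda$ is a chain map of bimodules from $R$.

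\subsection{The total defect} We use the following results of Gorsky, Hogancamp and Mellit \cite[Theorems 1.4, 1.6, 1.9 and 1.11]{GHM}, whose homological degree is the negative of ours.

A dg algebra $\mathcal A$ acts on every Rouquier complex. The action is assembled, by a coproduct, from the homotopies $\xi_c$ of the single crossings. From this $\mathcal A$-module they construct a deformed homology $\mathrm{HY}$ and an operator $F_2$ on it of homological degree $-2$. Morphisms of $\mathcal A$-modules induce maps commuting with $F_2$. If the closure is a knot, the deformation is trivial and $\mathrm{HY}=\mathrm{HHH}\otimes\C[\tau]$, with $\tau$ in homological degree $2$. Their hard Lefschetz theorem says that, for $j\geq0$, the map $F_2^j$ is an isomorphism from normalized $q$-degree $-2j$ to normalized $q$-degree $2j$.

\begin{lemma}\label{lem-injective}
The map $y$ is injective on $H(\cH)$, and on $H(\bar\cH\otimes_{\bar R}\C)$.
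\end{lemma}

\begin{proof}
For $k\geq1$, let $Y_k$ be the kernel of $y:H(\cH_k)\to H(\cH_{k+1})$. At the chain level, this map is bijective below a homological degree that does not depend on $k$. So the homological degrees of the $Y_k$ are uniformly bounded below.

We compare $y$ with $\mathrm{id}\otimes\lambda:F_{\sigma^{2k}}\to F_{\sigma^{2k}}\otimes F_{\sigma^2}$. These maps have the same bidegree. Since Rouquier complexes are invertible, the homotopy classes of maps of this bidegree correspond to those from $R$ to $F_{\sigma^2}$. The minimal complex shows that the latter form a line, spanned by $\chi^0$. Neither map is null-homotopic: $\lambda$ lies in the lowest term, and $y$ has identity components between minimal complexes. So they agree up to homotopy and a non-zero scalar.

The homotopies of the two new crossings kill $\lambda$. So $\mathrm{id}\otimes\lambda:F_{\beta\sigma^{2k}}\to F_{\beta\sigma^{2k+2}}$ is a morphism of $\mathcal A$-modules. Therefore $F_2$ preserves its kernel $Y_k\otimes\C[\tau]$ on $\mathrm{HY}$.

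Now let $v\in H(\cH)$ be homogeneous with $yv=0$. For all large $k$, we may regard $v$ as an element of $Y_k$. Its normalized $q$-degree $-2j_k$ drops by $2$ with each full twist, because of the writhe. So $j_k\to\infty$. For large $k$, the element $F_2^{j_k}v$ of $Y_k\otimes\C[\tau]$ lies below the uniform bound, and so it vanishes. By hard Lefschetz, $v=0$.

Thus $y$ is injective on $H(\cH)$, and hence on $H(\bar\cH)$. Divide $\bar\cH$ by the elements $X_j-X_1$ one at a time. At each step $Q\to Q'$, the element acts injectively and null-homotopically on $Q$. So there is a short exact sequence $0\to H(Q)\to H(Q')\to H(Q)\to0$, up to shifts, that commutes with $y$. Injectivity of $y$ passes from $H(Q)$ to $H(Q')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-total}]
Put $r=N-n+1$, and assume that $r\geq1$. By Lemma \ref{lem-filtration}, it suffices to show that $M_{-\infty}\subset x^rM$.

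Let $\cT$ be the total complex of $\cH[a]$ with the differentials $\partial$ and $d_-$. It is a bounded above complex of free $R[a]$-modules. By Lemma \ref{lem-resolution}, there is a quasi-isomorphism $\cT\to C_\infty$ commuting with $y$.

Map $R[a]$ onto $\C[x]$ by $X_j\mapsto x$ and $a\mapsto(N+1)x^N$. The kernel is generated by the regular sequence $X_2-X_1,\dots,X_n-X_1,W'(X_1)$. These elements are $R[a]$-linearly null-homotopic on $C_\infty$, and so also on $\cT$. The tensor product of $\cT$ with their Koszul complex is thus a direct sum of shifts of $\cT$. Consequently
\[
M=H(\cT)\longrightarrow H(\cT\otimes_{R[a]}\C[x])
\]
is a split injection of $\C[x]$-modules. Let $A=\C[x]/(x^r)$. It follows that the kernel of $M\to H(\cT\otimes_{R[a]}A)$ is contained in $x^rM$.

We claim that $d_-$ vanishes over $A$. In $B$ we have $\prod_i(X_j'-X_i)=0$, so $(X_j'-x)^n=0$ after base change to $A$. Taylor's formula then gives
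\[
W_j=\sum_{i=1}^{n}\frac{W^{(i)}(x)}{i!}(X_j'-x)^{i-1}.
\]
Here $W'(x)=0$, and $W^{(i)}(x)$ is divisible by $x^r$ for $2\leq i\leq n$. So $W_j=0$. Since $\HH^*(B)$ commutes with base change, the claim follows.

Therefore $\cT\otimes_{R[a]}A=(\bar\cH\otimes_{\bar R}\C)\otimes A$, and $y$ is injective on its homology by Lemma \ref{lem-injective}. An element of $M_{-\infty}$ is killed by a power of $y$. It therefore maps to zero there, and so it lies in $x^rM$.
\end{proof}

\subsection{Positive braids} Let $\beta$ be as in Theorem \ref{thm-positive}. Then the part of $C_\infty$ in homological degree $0$ is the homology of the oriented resolution. Its generator $\one$ is a cycle, and $M^0=\C[x]\one$.

\begin{lemma}\label{lem-eigen}
In $M$ we have $e\one=g\,y\one$.
\end{lemma}

\begin{proof}
We have $e\one=\omega\one$. If $g=0$, this vanishes, so assume that $g>0$.

A \emph{bigon} is an element $\gamma=\xi_c-\xi_{c'}$, where $c\neq c'$ are two occurrences of the same generator $\sigma_j$. Let $t^\gamma\in E$ take the value $1$ along the $j$-th Seifert circle from $c$ to $c'$, the value $-1$ along the $(j+1)$-st circle from $c$ to $c'$, and the value $0$ elsewhere. Then $\ell(t^\gamma)=\gamma$. By counting dimensions, the bigons span $Z$.

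The number $m_b(t^\gamma)$ is $1$ for $b=c,c'$. For a crossing $b$ between $c$ and $c'$, it is $2$ if $b$ is a $\sigma_j$ and $-1$ if $b$ is a $\sigma_{j\pm1}$. In all other cases it is $0$. Hence $\langle\gamma,\gamma'\rangle\neq0$ if the two bigons share exactly one crossing, or if they belong to adjacent generators and their crossings alternate. Since $\beta$ is linked, any two bigons are joined by a chain in which consecutive bigons pair non-trivially.

Consider the resolution with wide edges at $c$ and $c'$ only. Let $u_\gamma\in\HH^0(B_j\otimes_RB_j)$ be the image of $\chi^0(1)$ under $f\otimes f'\mapsto f\otimes1\otimes f'$. Both maps $\chi^1$ send it back to $\chi^0(1)$. So, after a choice of sign,
\[
\partial u_\gamma=\gamma\one .
\]
On this resolution, the variable of each edge equals a variable depending only on its Seifert circle, plus $\ell_c$ times the value of $t^\gamma$ on that edge. For $z\in Z$, it follows that $[d,z]$ acts there as $\langle\gamma,z\rangle\ell_c$. Thus
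\[
\partial(zu_\gamma)=\langle\gamma,z\rangle\,\ell_cu_\gamma-z\gamma\one .
\]
The element $\ell_cu_\gamma$ is a cycle, since $\ell_c$ vanishes on every resolution with a single wide edge. Let $w_\gamma\in M$ be its class. Then $[z\gamma\one]=\langle\gamma,z\rangle w_\gamma$. By antisymmetry, $w_\gamma=w_{\gamma'}$ whenever $\langle\gamma,\gamma'\rangle\neq0$. So all the $w_\gamma$ equal a single class $w$, and $[zz'\one]=\langle z',z\rangle w$ for all $z,z'\in Z$. Lemma \ref{lem-rank} now gives $\omega\one=gw$.

It remains to show that $w=y\one$. Let $c,c'$ be the first two occurrences of $\sigma$ after the site, and put $\gamma=\xi_c-\xi_{c'}$. Let $\xi_0$ be the map $\chi^0$ from column $0$ to column $1$, so that $[\partial,\xi_0]=m$ on column $0$. Put $\gamma_0=\xi_0-\xi_c$. The construction above, applied to the site and $c$, gives an element $u_0$ of column $1$ with $\partial u_0=\gamma_0\one$. Using the same description of the edge variables, we find
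\begin{align*}
\partial(\zeta u_0)&=\ell u_0-y\one,\\
\partial(\gamma u_0)&=(m_c-m_{c'})u_0-\gamma\gamma_0\one=\ell u_0-\gamma\gamma_0\one,\\
\partial(\gamma_0u_\gamma)&=(m-m_c)u_\gamma-\gamma_0\gamma\one=-\ell_cu_\gamma+\gamma\gamma_0\one .
\end{align*}
Hence $y\one=[\ell u_0]=[\gamma\gamma_0\one]=w$.
\end{proof}

\begin{lemma}\label{lem-fulltwist}
Suppose that $\beta=\Delta_n^2\beta'$ with $\beta'$ positive, and put $r=\max\{0,N-n+1\}$. Then $x^ry^{\binom n2}\one=0$ in $M$.
\end{lemma}

\begin{proof}
Since the closure is a knot, $\beta'$ contains every generator. Deleting letters from $\beta'$ gives a subcomplex of $C_\infty$ that contains $\one$ and is preserved by $y$. So we may assume that $\beta'$ contains each generator exactly once. The closure is then still a knot, of genus $g=\binom n2$, and $\beta$ has length $L=2g+n-1$.

By Lemmas \ref{lem-e} and \ref{lem-eigen}, $ey^j\one=(g-j)y^{j+1}\one$. So $\omega^g\one=g!\,y^g\one$, and it suffices to prove that $x^r\omega^g\one=0$ in $H(D_0)$.

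Let $Q$ be the part of $\bar\cH$ in column $0$ and Hochschild degree $0$. Regard the element $\lambda$ of $\Delta_n^2$ as a cycle in $Q$, with $\beta'$ smoothed. Both $\lambda$ and $\omega^g\one$ have bidegree $(-2g,2g)$, where the second entry is the polynomial degree in the edge variables. We show that $\lambda$ spans $H(Q)$ in this bidegree.

For $j=2,\dots,n$, choose a linear combination $\epsilon_j$ of the $\xi_c$ with $[d,\epsilon_j]=X_j-X_1$. Because of these null-homotopies, $H(Q\otimes_{\bar R}\C)$ is the tensor product of $H(Q)$ with an exterior algebra on $n-1$ generators of bidegree $(-1,1)$. So $H^{-2g,2g}(Q)$ embeds in $H^{-L,L}(Q\otimes_{\bar R}\C)$. Let $B$ be the bimodule of the resolution with $L$ wide edges. By freeness of $\HH^*(B)$, the lowest term $Q^{-L}\otimes_{\bar R}\C$ embeds in $\C\otimes_RB$. This space has Hilbert series $(1+s)^L$. Hence $\dim H^{-2g,2g}(Q)\leq1$.

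Next, each $\epsilon_j\lambda$ is a linear combination of the $n-1$ elements $\xi_b\lambda$ with $b\in\beta'$. The matrix of coefficients is invertible, since the elements $d(\epsilon_j\lambda)=(X_j-X_1)\lambda$ are linearly independent. So $\epsilon_2\cdots\epsilon_n\lambda$ is a non-zero multiple of
\[
\prod_{c\in\Delta_n^2}\ell_c\prod_{b\in\beta'}m_b\in B .
\]
Both $\{1,\ell\}$ and $\{1,m\}$ are $R$-bases of $B_j$, so this product belongs to an $R$-basis of $B$. It is therefore non-zero in the lowest term of $Q\otimes_{\bar R}\C$, where there are no boundaries. The $\epsilon_j$ anticommute with the differential of $Q\otimes_{\bar R}\C$, so $\lambda$ is not a boundary. Thus $\omega^g\one$ is a multiple of $\lambda$ in $H(Q)$, and hence in $H(D_0)$.

Finally, view $\lambda$ in $H(G)$, where $G$ is its resolution, and expand it in the basis (b). Every $m_c$ with $c\in\Delta_n^2$ kills $\lambda$. So, for each eigenvector that occurs, the eigenvalues are constant along the strands of $\Delta_n^2$. Any two of these strands meet at a wide edge, so $X_1,\dots,X_n$ have distinct eigenvalues. If $N<n$, this forces $\lambda=0$. If $N\geq n$, then \eqref{eq-roots} gives $h_r(X_1,\dots,X_n)\lambda=0$. On $H(D_0)$, this polynomial acts as a positive multiple of $x^r$. In both cases $x^r\lambda=0$ in $H(D_0)$.
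\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-positive}]
Suppose that $\delta_N(k)\neq0$. Then $v=x^{\rho_k}\one$ lies in $M_k\setminus M_{k-1}$, so $yv\notin M_k$. On the other hand, Lemma \ref{lem-eigen} and \eqref{eq-key} give
\[
(g+k)\,yv=(e+ky)v\in M_k .
\]
Hence $k=-g$. It follows that $\delta_N(-g)=\rho_{-\infty}$, which is at least $\max\{0,N-n+1\}$ by Theorem \ref{thm-total}. If $\beta=\Delta_n^2\beta'$, then Lemmas \ref{lem-fulltwist} and \ref{lem-filtration}(2) give the opposite inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bec} H. Becker, \emph{Khovanov-Rozansky homology via Cohen-Macaulay approximations and Soergel bimodules}, arXiv:1105.0702.

\bibitem{CG} A. Chandler, E. Gorsky, \emph{Structures in HOMFLY-PT homology}, arXiv:2209.13058.

\bibitem{Gor} B. Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem{GHM} E. Gorsky, M. Hogancamp, A. Mellit, \emph{Tautological classes and symmetry in Khovanov-Rozansky homology}, Duke Math. J. 173 (2024), arXiv:2103.01212.

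\bibitem{GNR} E. Gorsky, A. Negu\c{t}, J. Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology}, Adv. Math. 378 (2021).

\bibitem{Hog} M. Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus links}, Geom. Topol. 22 (2018).

\bibitem{Kh} M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. 18 (2007).

\bibitem{KR} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).

\bibitem{Kra} D. Krasner, \emph{Equivariant $sl(n)$-link homology}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Lew} L. Lewark, \emph{Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants}, Adv. Math. 260 (2014).

\bibitem{LZ} L. Lewark, C. Zibrowius, \emph{Rasmussen invariants of Whitehead doubles and other satellites}, arXiv:2208.13612.

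\bibitem{Lobb} A. Lobb, \emph{A note on Gornik's perturbation of Khovanov-Rozansky homology}, Algebr. Geom. Topol. 12 (2012).

\bibitem{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem{Ras} J. Rasmussen, \emph{Some differentials on Khovanov-Rozansky homology}, Geom. Topol. 19 (2015), arXiv:math/0607544.

\bibitem{Ren} Q. Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

\bibitem{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. 225 (2014).

\bibitem{Sano} T. Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.

\bibitem{VC} C. Van Cott, \emph{Ozsv\'ath-Szab\'o and Rasmussen invariants of cable knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Vog} P. Vogel, \emph{Representation of links by braids: a new algorithm}, Comment. Math. Helv. 65 (1990).

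\bibitem{Web} B. Webster, \emph{Khovanov-Rozansky homology via a canopolis formalism}, Algebr. Geom. Topol. 7 (2007).

\bibitem{Wu09} H. Wu, \emph{On the quantum filtration of the Khovanov-Rozansky cohomology}, Adv. Math. 221 (2009).

\bibitem{Wu} H. Wu, \emph{Simplified Khovanov-Rozansky chain complexes of open $2$-braids}, arXiv:1111.3669.

\end{thebibliography}

\end{document}
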